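\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\img}{\mathrm{i}}
\newcommand{\wb}{\operatorname{wb}}

\begin{document}
\title{Compiling Oracle Circuits Below the Multiplicative Complexity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact, constructive method for compiling the oracle
$\ket{x}\ket{y}\mapsto\ket{x}\ket{y\oplus f(x)}$ of an $n$-variable
Boolean function $f$. Meuli et al.\ showed that $4c_\land(f)$ $T$ gates
and $c_\land(f)$ ancillae suffice, where $c_\land(f)$ is the
multiplicative complexity. In the worst case this amounts to
$(4+o(1))2^{n/2}$ $T$ gates, a constant that the latest table lookups
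match but do not lower.

In the same circuit model, we show that every $f$ has an oracle with
$\sqrt6\cdot2^{n/2}+O(2^{n/3})$ $T$ gates. For almost all functions this
gives $(\sqrt6+o(1))c_\land(f)\approx2.45\,c_\land(f)$ $T$ gates with only
$(\sqrt{2/3}+o(1))c_\land(f)\approx0.82\,c_\land(f)$ ancillae. A variant
uses $\frac23\cdot2^{n/2}+O(2^{n/3})$ Toffoli gates. Hence, almost all
functions need asymptotically at least one third fewer Toffoli gates than
AND gates.

Finally, we derive trade-offs between gates and qubits, improve the
leading constants for multi-output lookups, and compare our results with
lower bounds.
\end{abstract}

\section{Introduction}
Quantum algorithms for search, simulation, and cryptanalysis read
classical functions in superposition. They do so by calling an oracle
circuit $U_f$. On a fault-tolerant machine, non-Clifford gates consume
distilled magic states, so an oracle is usually priced by its $T$-count or
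Toffoli count, together with its number of ancillae.

The multiplicative complexity $c_\land(f)$ is the least number of AND gates
in a network of AND, XOR, and NOT gates for $f$~\cite{BPP00}. Meuli,
Soeken, Campbell, Roetteler, and De~Micheli~\cite{MSC19} proved that $U_f$
can be implemented with $4c_\land(f)$ $T$ gates and $c_\land(f)$ ancillae.
Their circuit computes $c_\land(f)$ Toffoli gates and undoes them by
measurement~\cite{Jones13,Gidney18}. Nechiporuk~\cite{Nech62} proved that
$c_\land(f)=(1+o(1))2^{n/2}$, both for the hardest and for almost all
$n$-variable functions (see also~\cite{Sergeev13}). Every oracle can
therefore be built from $(4+o(1))2^{n/2}$ $T$ gates, or from
$(1+o(1))2^{n/2}$ Toffoli gates.

The order $2^{n/2}$ is optimal~\cite{LKS24,GKW26}, so only the constant can
improve. Later work has saved $T$ gates on particular
functions~\cite{GJ21,WYWC26} and has lowered the cost of lookups with
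borrowed qubits~\cite{MP26,Motlagh26}. Most recently,
S\"underhauf~\cite{Sund26} built a lookup from sequences of $T$ rotations.
For long output words, it needs about $4\sqrt B$ $T$ gates for a table of
$B$ bits. To our knowledge, no published method for arbitrary functions
goes below the constant $4$ for $T$ gates, or below $1$ for Toffoli gates.

In this paper, we lower these constants to $\sqrt6$ and $2/3$. We first
compute a large register in which at most two bits are set. Because it is
so sparse, it costs only two $T$ gates, or half a Toffoli gate, per bit. One
part of the truth table is stored in CZ gates between pairs of register
bits. The other part is stored in the inputs of non-Clifford phase gates.
These gates cannot be switched off cheaply, so they disturb the first part.
However, we arrange that the disturbance is always a sign known at compile
time, and the CZ gates cancel it for free.

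Our contributions are as follows:
\begin{itemize}
\item a compilation algorithm for arbitrary networks that contains the
  gate counts of~\cite{MSC19} as a special case
  (Theorem~\ref{thm:compile});
\item oracles for every $f$ with $(\sqrt6+o(1))2^{n/2}$ $T$ gates or
  $(\frac23+o(1))2^{n/2}$ Toffoli gates, and a trade-off with the number of
  qubits (Theorem~\ref{thm:main}, our main result);
\item lookups of $B$-bit tables with $(2\sqrt2+o(1))\sqrt B$ $T$ gates or
  $(1/\sqrt2+o(1))\sqrt B$ Toffoli gates (Theorem~\ref{thm:multi});
\item a proof that, for almost all functions, the $T$-count and the ancilla
  count of~\cite{MSC19} can be reduced simultaneously by constant factors,
  and that the Toffoli count is below $c_\land(f)$
  (Corollary~\ref{cor:mc}).
\end{itemize}

\section{Preliminaries}
We write $[r]=\{0,\dots,r-1\}$ for an integer $r$, and $[E]\in\{0,1\}$ for
the truth value of a statement $E$. The bit vector with a single $1$ in
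position $q$ is $e_q$.

\subsection{Quantum operations}
We use the model of~\cite{MSC19}. Clifford gates, computational-basis
measurements, and Clifford gates conditioned on measurement outcomes are
free. Ancillae start and end in $\ket0$. The \emph{$T$-count} refers to
circuits whose only other gates are $T=\operatorname{diag}(1,\omega)$ and
$T^\dagger$, where $\omega=e^{\img\pi/4}$. The \emph{Toffoli count} refers
to circuits whose only other gates are Toffoli gates or, equivalently, CCZ
gates.

A circuit \emph{implements} a map $V$ on a set of basis states if, for each
sequence of measurement outcomes, it acts on all these states as $V$ times
one common scalar. It then performs $V$ without error on all their
superpositions. Such implementations can be composed.

\subsection{Quantum oracle}
For $f:\{0,1\}^n\to\{0,1\}^m$, the oracle is
$U_f:\ket x\ket y\mapsto\ket x\ket{y\oplus f(x)}$. Conjugation by Hadamard
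gates on $y$ turns it into the diagonal operation
\begin{equation}\label{eq:phase}
  \ket x\ket y\mapsto(-1)^{y\cdot f(x)}\ket x\ket y ,
\end{equation}
so it suffices to implement~\eqref{eq:phase}.

\subsection{Logic networks}
We consider xor-and inverter graphs (XAGs) with primary inputs $x$ and $y$.
The \emph{signals} of an XAG are its primary inputs and the outputs of its
AND gates. A \emph{parity} is an XOR of signals, possibly complemented.

Each signal will occupy one qubit. A parity can be computed on a scratch
qubit, and removed again, by CNOT and NOT gates. We may thus measure a
parity, use it as a control, or apply a diagonal gate to it, with $O(1)$
reusable scratch qubits and no further non-Clifford gates.

\subsection{Uncomputing by measurement}\label{sec:erase}
Let $Q$ be a polynomial over $\mathbb F_2$ of degree at most two in the
values of some qubits. The phase $(-1)^Q$ is a Clifford operation, made of
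CZ and $Z$ gates. Suppose that a further qubit holds the value $Q$. If we
apply $H$ to it and measure the outcome $s$, the state is multiplied by
$2^{-1/2}(-1)^{sQ}$. For $s=1$ we apply $(-1)^Q$ and flip the qubit. This
\emph{erases} the qubit for free~\cite{Jones13,Gidney18}.

\section{Compilation Algorithm}
Our algorithm rests on two observations. AND gates whose inputs exclude one
another are cheaper when they are computed together. In addition, some
functions are cheaper to apply as a phase than to compute on a qubit.

\subsection{Exclusive groups}
We partition the AND gates of an XAG into a sequence of groups. An
\emph{exclusive group of shape $(a,b)$} consists of $ab$ gates
\[
  u_i\land w_j\qquad(1\le i\le a,\ 1\le j\le b).
\]
Here the $u_i$ and $w_j$ are parities of primary inputs and of gates in
earlier groups, and at most one $u_i$ equals $1$ on any primary input. A
single AND gate is a group of shape $(1,1)$, so every XAG has such a
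partition.

The next lemma combines gate teleportation~\cite{GC99} with the known idea
of spreading one excitation over many qubits, as in $W$-state
preparation~\cite{GidneyW}.

\begin{lemma}\label{lem:group}
An exclusive group of shape $(a,b)$ can be computed on $ab$ fresh qubits
with $2(a+1)b$ $T$ gates, or with $a\lceil b/2\rceil+\lfloor b/2\rfloor$
Toffoli gates. Both circuits use $O(1)$ scratch qubits.
\end{lemma}

\begin{proof}
Let $u_0=1\oplus u_1\oplus\dots\oplus u_a$. Exactly one entry of
$u=(u_0,\dots,u_a)$ equals $1$. For a bit $r$, write
$ru=(ru_0,\dots,ru_a)$.

\emph{$T$ gates.} We treat each $w=w_j$ separately. Take fresh qubits
$v_0,\dots,v_a$, and apply $H$ to each $v_i$ controlled on $u_i$. We have
$H=RZR^\dagger$ for $R=SHTHS^\dagger$, which is $e^{-\img\pi Y/8}$ up to a
phase. A controlled $H$ is therefore a CZ gate between $R^\dagger$ and $R$,
and costs two $T$ gates. The new qubits are now in the state
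\[
  \frac1{\sqrt2}\sum_{r\in\{0,1\}}\ket{ru}.
\]
Measure the parity $w\oplus v_0\oplus\dots\oplus v_a$, whose value is
$w\oplus r$. The outcome $s$ leaves $2^{-1/2}\ket{(w\oplus s)u}$, and the
scalar does not depend on the input. If $s=1$, add $u_i$ to $v_i$ for all
$i$. Now $v_i=u_iw$. Finally, clear
$v_0=w\oplus v_1\oplus\dots\oplus v_a$ with CNOT gates.

\emph{Toffoli gates.} We treat two factors $w,w'$ at once. Let
$G=(H\otimes H)\,\mathrm{CZ}\,(H\otimes H)$. A controlled $G$ costs one CCZ
gate, and $G\ket{00}=\frac12\sum_{r,r'}(-1)^{rr'}\ket{r}\ket{r'}$. For
$0\le i\le a$, apply $G$ to fresh qubits $v_i,v_i'$ controlled on $u_i$.
This gives
\[
  \frac12\sum_{r,r'\in\{0,1\}}(-1)^{rr'}\ket{ru}\ket{r'u}.
\]
Measure $w\oplus\bigoplus_iv_i$ and $w'\oplus\bigoplus_iv_i'$. The outcomes
$s,s'$ leave
\[
  \tfrac12(-1)^{(w\oplus s)(w'\oplus s')}
  \ket{(w\oplus s)u}\ket{(w'\oplus s')u}.
\]
The exponent is quadratic in $w,w'$, so Clifford gates remove the sign. We
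finish each of the two registers as before. Each pair of factors thus costs
$a+1$ Toffoli gates. If $b$ is odd, the last factor is handled by $a$
ordinary Toffoli gates.
\end{proof}

\begin{example}\label{ex:decoder}
A $k$-bit decoder outputs the $2^k$ indicators $[x=p]$. Given the $2^j$
indicators of the first $j$ bits, we multiply all but one of them by the
next bit. The indicators of the first $j+1$ bits are then parities. This
yields groups of shape $(2^j-1,1)$ for $1\le j<k$, with $2^k-k-1$ AND gates
in total. No XAG has fewer, since the outputs are linearly independent.
Lemma~\ref{lem:group} gives $2^{k+1}-4$ $T$ gates. For $k=8$ this is $508$,
whereas $4c_\land=988$.
\end{example}

\subsection{Weight gates}
For bits $\ell_1,\dots,\ell_L$ with integer sum $W$, define the
\emph{weight bit} of length $L$ as
\[
  \wb(\ell_1,\dots,\ell_L)=\lfloor W/4\rfloor\bmod2 .
\]
It depends only on $W\bmod8$. For $L=4$ it is the AND of four bits, and the
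next lemma gives the six-$T$ CCCZ gate of Gidney and Jones~\cite{GJ21}. The
proof extends their cancellation of phases to all lengths.

\begin{lemma}\label{lem:weight}
For parities $\ell_1,\dots,\ell_L$, the phase
$(-1)^{\wb(\ell_1,\dots,\ell_L)}$ can be implemented with at most $L+2$
$T$ gates and $O(1)$ scratch qubits.
\end{lemma}

\begin{proof}
Let $\ell_0=\ell_1\oplus\dots\oplus\ell_L$ and
$V=(W-\ell_0)/2=\lfloor W/2\rfloor$. Prepare a qubit $z$ in $H\ket0$. Apply
$T$ to $z\oplus\ell_i$ for $1\le i\le L$, apply $T^\dagger$ to
$z\oplus\ell_0$, and apply $T^{1-L}$ to $z$. The last gate is a Clifford
gate times at most one $T$ gate. Since $z\oplus\ell=z+(1-2z)\ell$, the
total exponent of $\omega$ is
\[
  \sum_{i=1}^L(z\oplus\ell_i)-(z\oplus\ell_0)+(1-L)z=2(1-2z)V .
\]
The qubit $z$ is thus in the state $\img^V(\ket0+(-1)^V\ket1)/\sqrt2$.
Applying $H$ and then $S^\dagger$ gives
\[
  \img^{V-(V\bmod2)}\ket{V\bmod2}
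  =(-1)^{\lfloor W/4\rfloor}\ket{V\bmod2}.
\]
Finally, $V\equiv\binom W2=\sum_{1\le i<j\le L}\ell_i\ell_j\pmod2$ is
quadratic in the signals. We erase $z$ as in Section~\ref{sec:erase}.
\end{proof}

\subsection{The complete circuit}
The input of Algorithm~\ref{alg:compile} is an XAG, partitioned into
exclusive groups, together with an identity
\begin{equation}\label{eq:spec}
  y\cdot f(x)=Q\oplus P
\end{equation}
that holds for all $x,y$. Here $Q$ has degree at most two in the signals.
The function $P$ is either an XOR of weight bits of parities or an XOR of
products of three parities.

\begin{algorithm}[t]
  \KwIn{Grouped XAG and $Q,P$ satisfying~\eqref{eq:spec}}
  \KwOut{Circuit implementing $U_f$}
  apply $H$ to each qubit of $y$\;
  compute the groups in order (Lemma~\ref{lem:group})\;
  apply $(-1)^Q$ with Clifford gates\;
  apply $(-1)^P$ with Lemma~\ref{lem:weight} or with CCZ gates\;
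  erase the AND gates in reverse order\;
  apply $H$ to each qubit of $y$\;
  \caption{Compilation with groups and phases.}
  \label{alg:compile}
\end{algorithm}

\begin{theorem}\label{thm:compile}
Let the XAG have $c$ AND gates in groups of shapes $(a_g,b_g)$. Then
Algorithm~\ref{alg:compile} implements $U_f$ with $c+O(1)$ ancillae.
\begin{enumerate}
\item[(a)] If $P$ is an XOR of weight bits of lengths $L_1,L_2,\dots$, the
  $T$-count is at most
  \[ 2c+2\sum_gb_g+\sum_k(L_k+2). \]
\item[(b)] If $P$ is an XOR of $s$ products of three parities, the Toffoli
  count is at most
  \[ s+\sum_g\bigl(a_g\lceil b_g/2\rceil+\lfloor b_g/2\rfloor\bigr). \]
\end{enumerate}
\end{theorem}

\begin{proof}
Line~2 appends the values of all AND gates to $\ket x\ket y$.
By~\eqref{eq:spec}, lines~3 and~4 multiply this state by
$(-1)^{y\cdot f(x)}$. Each AND gate is quadratic in earlier signals, so
line~5 is free. In every step, the scalar depends only on measurement
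outcomes. Hence, lines~2--5 implement~\eqref{eq:phase}. The counts follow
from the two lemmas and $c=\sum_ga_gb_g$.
\end{proof}

For any XAG that computes $f$, we may take $P=0$ and let $Q$ be the inner
product of $y$ with the output parities. Since $\sum_gb_g\le c$, the
$T$-count is at most the $4c$ of~\cite{MSC19}. It is smaller as soon as one
group has $a_g>1$.

\section{Storage Strategies}
We now construct an identity~\eqref{eq:spec} from the truth table of an
arbitrary function. Let $N=2^n$.

\begin{theorem}\label{thm:main}
Fix $0<\kappa<\sqrt2$. For every $f:\{0,1\}^n\to\{0,1\}$, the oracle $U_f$
can be implemented with $\kappa\sqrt N+O(N^{1/3})$ ancillae and either
\begin{enumerate}
\item[(a)] $\bigl(\frac1\kappa+\frac{3\kappa}2\bigr)\sqrt N+O(N^{1/3})$
  $T$ gates, or
\item[(b)] $\frac13\bigl(\frac1\kappa+\kappa\bigr)\sqrt N+O(N^{1/3})$
  Toffoli gates.
\end{enumerate}
The coefficient in (a) is $\sqrt6$ for $\kappa=\sqrt{2/3}$. The coefficient
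in (b) is $2/3$ for $\kappa=1$.
\end{theorem}

The proof occupies Sections~\ref{sec:cells}--\ref{sec:params}. It builds on
three known ways of storing a table: in CZ gates between two decoded halves
of an address (see, e.g.,~\cite{Gidney25}), in the linear inputs of AND
gates~\cite{Nech62}, and in the signs of $T$ rotations~\cite{Sund26}. The
gain comes from letting one cheap register serve two kinds of storage at
once.

\subsection{Cells and the sparse register}\label{sec:cells}
Let $\lambda\ge3$ be odd, let $K=\lambda^3$, and let $L\ge1$. Both $\lambda$
and $L$ will have $O(n)$ bits. Put $\rho=1$ for part~(a) and $\rho=3$ for
part~(b). A \emph{position} is a triple $q=(q_1,q_2,q_3)\in[\lambda]^3$, and
$q_1$ is its \emph{block}. Table entries are stored in two kinds of cells.

A \emph{pair cell} is an unordered pair of positions in different blocks.
Since $\lambda$ is odd, it can be written in exactly one way as $(q,q')$
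with
\begin{equation}\label{eq:orient}
  q_1'\equiv q_1+d\pmod\lambda,\qquad1\le d\le(\lambda-1)/2 .
\end{equation}
Its digits are $(q_1,q_2,q_3,d-1,q_2',q_3')$, and the number of pair cells
is
\[
  \Pi=\lambda^5(\lambda-1)/2=(K^2-K^{5/3})/2 .
\]
A \emph{gate cell} is a tuple
$(q,h,k,r)\in[\lambda]^3\times[L]\times[L]\times[\rho]$. We require
\begin{equation}\label{eq:capacity}
  \Pi+\rho KL^2\ge N .
\end{equation}

Read $x$ as an integer. If $x<\Pi$, assign to it the pair cell whose digits
are the mixed-radix digits of $x$. Otherwise, assign to it the gate cell
given by the digits of $x-\Pi$. By~\eqref{eq:capacity}, this is well defined
and injective. The cell is found by a constant number of comparisons,
additions, divisions, and selections on $O(n)$-bit integers. This takes
$O(n^2)$ AND gates. By Example~\ref{ex:decoder}, another $O(\lambda+L)$ AND
gates give the indicators of all its coordinates.

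Let $\delta=y[x<\Pi]$ and $\gamma=y[x\ge\Pi]$. For $g,i,j\in[\lambda]$,
compute
\begin{equation}\label{eq:register}
\begin{aligned}
  u_{g,i}&=y[q_1=g][q_2=i]\oplus\delta[q_1'=g][q_2'=i],\\
  w_{g,j}&=y[q_1=g][q_3=j]\oplus\delta[q_1'=g][q_3'=j],\\
  v_{(g,i,j)}&=u_{g,i}\land w_{g,j}.
\end{aligned}
\end{equation}
For a gate cell, $\delta=0$ and the value of $q'$ is irrelevant. If
$\delta=1$, then $q_1\ne q_1'$. So, for each $g$, at most one $u_{g,i}$
equals $1$. The gates $v_{(g,i,j)}$ of a block thus form an exclusive group
of shape $(\lambda,\lambda)$. The $K$-bit register $v$ satisfies
\begin{equation}\label{eq:v}
  v=\begin{cases}
    0&\text{if $y=0$,}\\
    e_q&\text{if $\gamma=1$,}\\
    e_q\oplus e_{q'}&\text{if $\delta=1$.}
  \end{cases}
\end{equation}

Below we add $O(L)$ further bits, called \emph{probes}. They cost $O(n+L)$
AND gates and vanish unless $\gamma=1$. All AND gates outside $v$ are
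treated as groups of shape $(1,1)$. With $\Delta=n^2+\lambda^2+L$, the whole
network has $K+O(\Delta)$ AND gates. By Lemma~\ref{lem:group}, it costs
\begin{equation}\label{eq:netcost}
\begin{gathered}
  2K+O(\Delta)\ \text{$T$ gates, or}\\
  K/2+O(\Delta)\ \text{Toffoli gates.}
\end{gathered}
\end{equation}

\subsection{Filling the pair cells}\label{sec:pairs}
A \emph{reader} is a Boolean function $F(v,\mu)$ of the register $v$ and the
vector $\mu$ of all probes, such that $F(0,0)=0$, and $F(v,\mu)=f(x)$
whenever $\gamma=1$. Nothing is required of it on pair cells.

\begin{lemma}\label{lem:absorb}
For every reader $F$ there is a quadratic form $A(v)$ with
$yf(x)=A(v)\oplus F(v,\mu)$ for all $x,y$.
\end{lemma}

\begin{proof}
If the pair cell $(q,q')$ is assigned to $x$, define the constant
\[
  A_{q,q'}=f(x)\oplus F(e_q\oplus e_{q'},0).
\]
Let $A(v)=\bigoplus A_{q,q'}v_qv_{q'}$, summed over all assigned pair cells.
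We check the three cases of~\eqref{eq:v}. If $y=0$, both $A$ and $F$ vanish.
If $\gamma=1$, only one bit of $v$ is set, so $A=0$ and $F=f(x)$. If
$\delta=1$, then $\mu=0$ and $A(v)=A_{q,q'}$, so $A\oplus F=f(x)$.
\end{proof}

It matters here that Lemma~\ref{lem:weight} produces a sign on every input.
A plain sequence of $T$ gates would in general leave other powers of
$\omega$ on the pair cells, and CZ gates cannot cancel those.

\subsection{A reader made of $T$ gates}\label{sec:treader}
Let $\rho=1$ and omit the digit $r$. Put $t_{q,h,k}=f(x)$ if the gate cell
$(q,h,k)$ is assigned to $x$, and $t_{q,h,k}=0$ if it is unused. For every
position $p$ and every $j\in[L]$, choose seven padding bits
$t_{p,L,j},\dots,t_{p,L+6,j}$ such that
\begin{equation}\label{eq:pad}
  \sum_{i=0}^{L+6}t_{p,i,j}\equiv0\pmod8 .
\end{equation}
The probes are $\alpha_i=\gamma[h=i]$ for $i\in[L+7]$, and
$\sigma_j=\gamma[k\ne j]$ for $j\in[L]$. Define
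\begin{equation}\label{eq:treader}
\begin{aligned}
  \ell_{i,j}&=\alpha_i\oplus\bigoplus_pt_{p,i,j}v_p,\\
  P&=\bigoplus_{j\in[L]}
     \wb(\ell_{0,j},\dots,\ell_{L+6,j},\sigma_j,\sigma_j).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:treader}
The function $P$ in~\eqref{eq:treader} is a reader, and $(-1)^P$ costs at
most $L^2+11L$ $T$ gates.
\end{lemma}

\begin{proof}
If $v$ and the probes vanish, then $P=0$. Let $\gamma=1$, and let the cell
be $(q,h,k)$. Then $\ell_{i,j}=t_{q,i,j}$ for $i\ne h$, while
$\ell_{h,j}=1-t_{q,h,j}$. By~\eqref{eq:pad}, the arguments of the $j$-th
weight bit have the sum
\[
  W_j\equiv1-2t_{q,h,j}+2\sigma_j\pmod8 .
\]
If $\sigma_j=1$, this is $3$ or $1$, and the weight bit is $0$. If
$\sigma_j=0$, it is $1$ or $7$, and the weight bit is $t_{q,h,j}$. Since
$\sigma_j=0$ exactly for $j=k$, we get $P=t_{q,h,k}=f(x)$. There are $L$
weight bits of length $L+9$, so Lemma~\ref{lem:weight} gives the cost.
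\end{proof}

\subsection{A reader made of Toffoli gates}
Let $\rho=3$. We store table entries in all three inputs of each CCZ gate.
The gates are indexed by the $L^2$ triples
$\eta=(\eta_0,\eta_1,\eta_2)\in\mathbb Z_L^3$ with sum zero. Any two
coordinates of such a triple determine the third.

For the gate cell $(q,h,k,r)$ assigned to $x$, let $\theta=(h,k,-h-k)$ and
put $t^r_{q,\theta}=f(x)$. Unused entries are $0$. The probes are
\[
  \mu^d_i=\gamma[d\ne r][\theta_d=i]\qquad(d\in[3],\ i\in\mathbb Z_L).
\]
Define
\begin{equation}\label{eq:creader}
  P=\bigoplus_\eta\ \prod_{d\in[3]}
    \Bigl(\mu^d_{\eta_d}\oplus\bigoplus_pt^d_{p,\eta}v_p\Bigr).
\end{equation}
Substituting $v=e_p$ turns $P$ into a polynomial in the probes, which we
regard as formal variables. Let $D_p(\mu)$ be its part of degree at most
one. Then $Q_0=\bigoplus_pv_pD_p(\mu)$ has degree at most two.

\begin{lemma}\label{lem:creader}
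With $P$ as in~\eqref{eq:creader}, $P\oplus Q_0$ is a reader, and $(-1)^P$
costs $L^2$ Toffoli gates.
\end{lemma}

\begin{proof}
Both $P$ and $Q_0$ vanish when $v$ and the probes do. Let $\gamma=1$, so
that $v=e_q$. Then $Q_0$ cancels all terms of $P$ with fewer than two
probes, which leaves
\[
  P\oplus Q_0=\bigoplus_\eta\Bigl(
    \mu^0_{\eta_0}\mu^1_{\eta_1}\mu^2_{\eta_2}\oplus
    \bigoplus_{d\in[3]}t^d_{q,\eta}\prod_{d'\ne d}\mu^{d'}_{\eta_{d'}}\Bigr).
\]
All probes $\mu^r_i$ are $0$, so only the terms with $d=r$ remain. The two
probes in such a term both equal $1$ exactly when $\eta$ agrees with
$\theta$ outside coordinate $r$, that is, when $\eta=\theta$. The value is
therefore $t^r_{q,\theta}=f(x)$. Each $\eta$ takes one CCZ gate.
\end{proof}

\subsection{Choosing the parameters}\label{sec:params}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n$ is large. Let $\lambda$ be an odd integer nearest to
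$(\kappa\sqrt N)^{1/3}$. Then
\[
  K=\kappa\sqrt N+O(N^{1/3}),\quad
  \Pi=\tfrac12\kappa^2N+O(N^{5/6})<N .
\]
Let $L=\lceil\sqrt{(N-\Pi)/(\rho K)}\,\rceil$. Then~\eqref{eq:capacity}
holds, $\Delta=O(N^{1/3})$, and
\[
  L^2=\frac1\rho\Bigl(\frac1\kappa-\frac\kappa2\Bigr)\sqrt N+O(N^{1/3}).
\]
For~(a), Lemmas~\ref{lem:absorb} and~\ref{lem:treader} give~\eqref{eq:spec}
with $Q=A$. By Theorem~\ref{thm:compile} and~\eqref{eq:netcost}, the
$T$-count is at most $2K+L^2+O(\Delta)$. For~(b), Lemmas~\ref{lem:absorb}
and~\ref{lem:creader} give~\eqref{eq:spec} with $Q=A\oplus Q_0$, and the
Toffoli count is at most $K/2+L^2+O(\Delta)$. Both circuits use
$K+O(\Delta)$ ancillae. Substituting the values of $K$ and $L^2$ proves the
claim.
\end{proof}

All coefficients are given by explicit formulas, so the circuits can be
generated in time polynomial in the size of the truth table.

\subsection{Multi-output functions}
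With several outputs, we use the two kinds of cells separately. Part~(a)
below is in essence S\"underhauf's lookup~\cite{Sund26} with the cheaper
register of Lemma~\ref{lem:group}.

\begin{theorem}\label{thm:multi}
Let $f:\{0,1\}^n\to\{0,1\}^m$ with $m=o(N)$, and let $B=mN$. Then $U_f$ can
be implemented with either
\begin{enumerate}
\item[(a)] $(2\kappa+1/\kappa+o(1))\sqrt B$ $T$ gates and
  $(\kappa+o(1))\sqrt B$ ancillae, for any fixed $\kappa>0$, or
\item[(b)] $(1/\sqrt2+o(1))\sqrt B$ Toffoli gates and
  $(\sqrt2+o(1))\sqrt B$ ancillae.
\end{enumerate}
The coefficient of the $T$-count is $2\sqrt2$ for $\kappa=1/\sqrt2$.
\end{theorem}

\begin{proof}
(a) Take $K=\lambda^3=(\kappa+o(1))\sqrt B$ and
$L=\lceil\sqrt{N/K}\,\rceil$. Since $m=o(N)$, we have $L\to\infty$. Assign a
gate cell $(q,h,k)$ to every $x$. Compute $v=e_q$ by~\eqref{eq:register},
with $1$ in place of $y$ and $0$ in place of $\delta$. For each output
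$f_s$, form $P_s$ as in~\eqref{eq:treader}, with the probes $\alpha_i=[h=i]$
and $\sigma_{j,s}=1\oplus y_s[k=j]$. The calculation in
Lemma~\ref{lem:treader} gives $P_s=y_sf_s(x)$. Apply
Theorem~\ref{thm:compile} with $P=\bigoplus_sP_s$ and $Q=0$. There are
$O(n^2+\lambda^2+mL)=o(\sqrt B)$ AND gates outside $v$. The $T$-count is at
most $2K+mL^2+o(\sqrt B)$, and $mL^2=(1/\kappa+o(1))\sqrt B$.

(b) Take the least odd $\lambda\ge3$ with $m\Pi\ge N$. Then
$\lambda\to\infty$ and $m\lambda^3=(\sqrt2+o(1))\sqrt B$. Use mixed-radix
digits to assign to $x$ a triple $(q,q',s')$, consisting of a pair cell and
an index $s'\in[m]$. For $g,i,j\in[\lambda]$ and $s\in[m]$, compute
\begin{align*}
  u_{g,i}&=[q_1=g][q_2=i]\oplus[q_1'=g][q_2'=i],\\
  w_{g,j,s}&=[q_1=g][q_3=j]\,y_s\\
    &\qquad\oplus[q_1'=g][q_3'=j][s'=s],
\end{align*}
and $v_{(g,i,j),s}=u_{g,i}\land w_{g,j,s}$. Then $v_{q,s}=y_s$ for all $s$,
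$v_{q',s'}=1$, and all other bits of $v$ vanish. Let
\[
  Q=\bigoplus_{\xi\in\{0,1\}^n}\ \bigoplus_{s\in[m]}
     f_s(\xi)\,v_{q(\xi),s}\,v_{q'(\xi),s'(\xi)} .
\]
A term can be nonzero only if $\{q(\xi),q'(\xi)\}=\{q,q'\}$.
By~\eqref{eq:orient}, this forces $q(\xi)=q$ and $q'(\xi)=q'$. The last
factor then forces $s'(\xi)=s'$, so $\xi=x$. Thus $Q=y\cdot f(x)$, and we
take $P=0$. The register consists of $\lambda$ groups of shape
$(\lambda,m\lambda)$, and there are $O(n^2+m\lambda^2)=o(\sqrt B)$ other AND
gates. Theorem~\ref{thm:compile} gives $m\lambda^3/2+o(\sqrt B)$ Toffoli
gates and $m\lambda^3+o(\sqrt B)$ ancillae.
\end{proof}

\section{Analytical Results}
All comparisons in this section concern proved bounds. We report no
experiments. The leading terms are collected in Table~\ref{tab:compare}.

\begin{table}[t]
\centering
\caption{Leading coefficients of $\sqrt{m2^n}$ for arbitrary functions}
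\label{tab:compare}
\scriptsize
\begin{tabular}{lcccc}
\toprule
 &\multicolumn{2}{c}{Clifford+$T$}&\multicolumn{2}{c}{Clifford+Toffoli}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
Method & gates & ancillae & gates & ancillae\\
\midrule
Select-swap~\cite{LKS24,BGM19} & 8 & 1 & 2 & 1\\
\cite{MSC19} with~\cite{Nech62}, $m=1$ & 4 & 1 & 1 & 1\\
S\"underhauf~\cite{Sund26}, large $m$ & 4 & 0.50 & -- & --\\
\midrule
Theorem~\ref{thm:main}, $m=1$ & \textbf{2.45} & 0.82 & \textbf{0.67} & 1\\
\quad with $\kappa=1/2$ & 2.75 & 0.50 & 0.83 & 0.50\\
Theorem~\ref{thm:multi}, $m=o(2^n)$ & \textbf{2.83} & 0.71
  & \textbf{0.71} & 1.41\\
\midrule
Lower bound (Lemma~\ref{lem:count}) & 1.41 & any & 0.47 & any\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparing to the multiplicative complexity bound}
We need the standard counting arguments for networks~\cite{BPP00} and for
quantum circuits~\cite{LKS24,GKW26}, with their constants made explicit.

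\begin{lemma}\label{lem:count}
Let $M=m2^n-n$. Each of the following holds for all but a fraction $2^{-n}$
of the functions $f:\{0,1\}^n\to\{0,1\}^m$:
\begin{enumerate}
\item[(a)] $c_\land(f)\ge\sqrt M-n-m-1$;
\item[(b)] $U_f$ needs at least $\sqrt{2M}-n-m-2$ $T$ gates;
\item[(c)] $U_f$ needs at least $(\sqrt{2M}-n-m-2)/3$ Toffoli gates.
\end{enumerate}
\end{lemma}

\begin{proof}
Networks and circuits can be padded with idle gates, so it suffices to count
those of one given size. An XAG with $c$ AND gates is described by two
parities per gate and one per output. This takes
\[
  \sum_{i=0}^{c-1}2(n+i+1)+m(n+c+1)\le(c+n+m+1)^2
\]
bits. Hence, at most $2^M$ functions violate~(a).

Now take a circuit for $U_f$ with $t$ non-Clifford gates. Up to Clifford
gates, they all equal one diagonal gate $D$ on $r$ qubits: either $D=T$ and
$r=1$, or $D=\mathrm{CCZ}$ and $r=3$. Run the circuit on
$(H\ket0)^{\otimes n}\ket0^{\otimes m}$, and fix measurement outcomes that
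have nonzero probability. Applying $D$ is the same as copying its qubits by
CNOT gates to $r$ fresh qubits and, at the very end, applying the functional
$\sum_zD_{zz}\langle z|$ to the copies. Without these functionals, only
Clifford gates and projections on basis states remain. After the ancillae are
projected on $\ket0$, they produce a nonzero multiple of a stabilizer state
on $d=n+m+rt$ qubits. This state determines $\sum_x\ket x\ket{f(x)}$ up to a
scalar, and so it determines $f$. The number of stabilizer states
is~\cite{AG04}
\[
  2^d\prod_{i=1}^d(2^i+1)\le2^{(d+2)^2/2}.
\]
This is at most $2^M$ if $d+2\le\sqrt{2M}$, which proves (b) and~(c).
\end{proof}

Theorem~\ref{thm:main} and Lemma~\ref{lem:count}(a) immediately give our
improvement of the bound in~\cite{MSC19}.

\begin{corollary}\label{cor:mc}
For all but a fraction $2^{-n}$ of the $n$-variable Boolean functions $f$,
the oracle $U_f$ has
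\begin{enumerate}
\item[(a)] a circuit with at most $(\sqrt6+o(1))\,c_\land(f)$ $T$ gates and
  at most $(\sqrt{2/3}+o(1))\,c_\land(f)$ ancillae, and
\item[(b)] a circuit with at most $(2/3+o(1))\,c_\land(f)$ Toffoli gates and
  at most $(1+o(1))\,c_\land(f)$ ancillae.
\end{enumerate}
\end{corollary}

In the limit, (a) saves about $39\%$ of the $T$ gates and $18\%$ of the
ancillae. Alternatively, $\kappa=(4-\sqrt{10})/3$ keeps the $T$-count at
$(4+o(1))c_\land(f)$ and needs only about $28\%$ of the ancillae.

We do not claim these ratios for every function. For multi-output functions,
exceptions are unavoidable. The oracle of $c$ independent AND gates prepares
$c$ CCZ states, and the stabilizer nullity and extent show that this takes
at least $c$ Toffoli gates, or $3.63c$ $T$ gates~\cite{BCHK20}.

\subsection{Comparing to table lookups}
The select-swap lookup with clean ancillae uses $\lceil N/k\rceil+m(k-1)$
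Toffoli gates~\cite{LKS24,BGM19}, which is about $2\sqrt B$ for the best
$k$. With a register of $k$ qubits, S\"underhauf's
lookup~\cite[Eq.~(8)]{Sund26} uses
\[
  (m+4)N/k+4k+2m-12
\]
$T$ gates. For $k=\kappa\sqrt B$, the coefficient of $\sqrt B$ is at least
$1/\kappa+4\kappa\ge4$, however the table is divided into words. With the
same leading number of ancillae, we obtain $1/\kappa+2\kappa$ for $m$
outputs and $1/\kappa+3\kappa/2$ for one output. The methods
of~\cite{MP26,Motlagh26} work with borrowed qubits, a setting that we do not
address.

\subsection{Comparing to lower bounds}
By Lemma~\ref{lem:count}, the $T$-count of Theorem~\ref{thm:main} is
asymptotically within a factor $\sqrt3$ of the optimum for almost all
functions. The Toffoli count is within a factor $\sqrt2$. The previous
factors were $2\sqrt2$ and $3/\sqrt2$.

Our constants are the best that Theorem~\ref{thm:compile} can give for all
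single-output functions if, as in our construction, the network does not
depend on $f$. To see this, let the network have $c$ AND gates and put
$d=c+n+4$. There are $2^{d-2}$ parities and at most $2^{d^2/2}$ choices of
$Q$. If the weight bits have total length at most $t$, there are at most
$2^{dt}$ choices of $P$. Indeed, two extra bits per argument mark whether it
is used and whether it starts a new weight bit. Covering all $2^N$ functions
therefore requires
\[
  N\le\frac{d^2}2+dt=\frac{(2d+t)^2-(d-t)^2}6 ,
\]
so that $2c+t\ge\sqrt{6N}-O(n)$. With $s$ products of three parities, it
requires
\[
  N\le\frac{d^2}2+3ds=\frac{9(d+2s)^2-(d-6s)^2}{16},
\]
so that $c/2+s\ge\frac23\sqrt N-O(n)$.

\section{Future work}
The optimal worst-case constants remain open. They lie in $[\sqrt2,\sqrt6]$
for $T$ gates and in $[\sqrt2/3,2/3]$ for Toffoli gates. A better
construction would have to store part of the table in the network itself, or
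use other primitives. It is also open whether $\sqrt6$ and $2/3$ can be
reached with many outputs. The register for the pair cells then carries all
of $y$, and the disturbance in Lemma~\ref{lem:absorb} is no longer linear
in $y$.

We have not optimized the lower-order terms or the number of Clifford gates,
and we make no claim about the smallest $n$ for which
Theorem~\ref{thm:main} pays off. Theorem~\ref{thm:compile} applies at every
size. It suggests that logic optimization should look for large exclusive
groups as well as for few AND gates.

\section{Conclusion}
Multiplicative complexity overestimates the non-Clifford cost of almost every
Boolean oracle by a constant factor. Every $n$-variable function has an exact
oracle with $(\sqrt6+o(1))2^{n/2}$ $T$ gates, and one with
$(2/3+o(1))2^{n/2}$ Toffoli gates. For almost all functions, the first
circuit improves on gate-by-gate compilation of an optimal XAG in both
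$T$-count and ancillae. The second has fewer Toffoli gates than any XAG for
the function has AND gates.

\begin{thebibliography}{99}
\bibitem{BPP00}
J.~Boyar, R.~Peralta, and D.~Pochuev, ``On the multiplicative complexity of
Boolean functions over the basis $(\land,\oplus,1)$,'' \emph{Theoretical
Computer Science}, vol.~235, pp.~43--57, 2000.

\bibitem{MSC19}
G.~Meuli, M.~Soeken, E.~Campbell, M.~Roetteler, and G.~De~Micheli, ``The role
of multiplicative complexity in compiling low $T$-count oracle circuits,'' in
\emph{Int'l Conf.\ on Computer-Aided Design}, 2019.

\bibitem{Jones13}
C.~Jones, ``Low-overhead constructions for the fault-tolerant Toffoli gate,''
\emph{Physical Review A}, vol.~87, 022328, 2013.

\bibitem{Gidney18}
C.~Gidney, ``Halving the cost of quantum addition,'' \emph{Quantum}, vol.~2,
p.~74, 2018.

\bibitem{Nech62}
E.~I. Nechiporuk, ``On the complexity of schemes in some bases containing
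nontrivial elements with zero weights'' (in Russian), \emph{Problemy
Kibernetiki}, vol.~8, pp.~123--160, 1962.

\bibitem{Sergeev13}
I.~S. Sergeev, ``A relation between additive and multiplicative complexity of
Boolean functions,'' arXiv:1303.4177, 2013.

\bibitem{LKS24}
G.~H. Low, V.~Kliuchnikov, and L.~Schaeffer, ``Trading T gates for dirty
qubits in state preparation and unitary synthesis,'' \emph{Quantum}, vol.~8,
p.~1375, 2024.

\bibitem{GKW26}
D.~Gosset, R.~Kothari, and K.~Wu, ``Quantum state preparation with optimal
T-count,'' \emph{Quantum}, vol.~10, p.~2168, 2026.

\bibitem{GJ21}
C.~Gidney and N.~C. Jones, ``A CCCZ gate performed with 6 T gates,''
arXiv:2106.11513, 2021.

\bibitem{WYWC26}
H.~Wang, M.~Yu, X.~Wu, and J.~Cong, ``Quantum circuit synthesis using an
exact T library,'' arXiv:2605.15476, 2026.

\bibitem{MP26}
D.~Motlagh and M.~Pocrnic, ``Halving the cost of QROM,'' arXiv:2605.20334,
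2026.

\bibitem{Motlagh26}
D.~Motlagh, ``Halving the cost of QROM again via dense encoding,''
arXiv:2610.02321, 2026.

\bibitem{Sund26}
C.~S\"underhauf, ``Cheaper quantum lookup table (QROM) using sequences of T
rotations,'' arXiv:2612.24817, 2026.

\bibitem{GC99}
D.~Gottesman and I.~L. Chuang, ``Demonstrating the viability of universal
quantum computation using teleportation and single-qubit operations,''
\emph{Nature}, vol.~402, pp.~390--393, 1999.

\bibitem{GidneyW}
C.~Gidney, answer to ``General construction of $W_n$-state,'' Quantum
Computing Stack Exchange.

\bibitem{Gidney25}
C.~Gidney, ``How to factor 2048 bit RSA integers with less than a million
noisy qubits,'' arXiv:2505.15917, 2025.

\bibitem{BGM19}
D.~W. Berry, C.~Gidney, M.~Motta, J.~R. McClean, and R.~Babbush,
``Qubitization of arbitrary basis quantum chemistry leveraging sparsity and
low rank factorization,'' \emph{Quantum}, vol.~3, p.~208, 2019.

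\bibitem{AG04}
S.~Aaronson and D.~Gottesman, ``Improved simulation of stabilizer circuits,''
\emph{Physical Review A}, vol.~70, 052328, 2004.

\bibitem{BCHK20}
M.~Beverland, E.~Campbell, M.~Howard, and V.~Kliuchnikov, ``Lower bounds on
the non-Clifford resources for quantum computations,'' \emph{Quantum Science
and Technology}, vol.~5, 035009, 2020.
\end{thebibliography}
\end{document}
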